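\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the obstacle limit for linear transport,\\
with uniqueness of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amorim, Keimer, Pflug and Rodestock impose a constraint $q\le o(x)$ on the
equation $q_t+q_x=0$ by solving $q_t+(qV_\eps(o-q))_x=0$, where $V_\eps$
approximates the Heaviside function. Their main theorem gives strong
convergence along a subsequence as $\eps\to0$. We give a short proof directly
from the entropy inequality, with no viscous approximation and without
differentiating the equation. It applies to every integrable datum
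$0\le q_0\le o$. Two further short arguments show that the whole family
converges to a limit independent of $V_\eps$, and that, for concave $V_\eps$,
the velocities converge strongly to a limit given by an explicit formula.
\end{abstract}

\section{Introduction}

Let $q_\eps$ be the entropy solution of
\begin{equation}\label{eq:P}
 \partial_t q_\eps+\partial_x\big(f_\eps(x,q_\eps)\big)=0,\qquad
 q_\eps(0)=q_0,\qquad f_\eps(x,u)=u\,V_\eps\big(o(x)-u\big),
\end{equation}
on $(0,\infty)\times\R$, and let $v_\eps=V_\eps(o-q_\eps)$ be its velocity.

\subsection*{Known results}

The main theorem of Amorim, Keimer, Pflug and Rodestock
\cite[Theorem~13, with Lemma~14]{AKPR} states that, along a subsequence,
$q_\eps$ converges in $C([0,T];L^1_\loc(\R))$, that $v_\eps$ converges
weakly-$*$, and that the limits solve $\partial_tq+\partial_x(vq)=0$.
Its hypotheses are as follows.
\begin{itemize}
\item $o\in W^{6,\infty}(\R)$ and $o'\in W^{6,1}(\R)$.
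\item $0\le q_0\in L^1\cap BV$, $\operatorname{ess\,inf}(o-q_0)>0$, and $q_0$
is one-sided Lipschitz: $q_0'\ge-C$.
\item $V_\eps=V(\cdot/\eps)$, where $V$ is smooth, increasing and concave,
$V(0)=0$, $V(\infty)=1$, and the derivatives of $V$ satisfy further sign and
size conditions.
\end{itemize}
The proof adds a modified viscosity $\nu\partial_x^2(q-o)$. It uses $H^5$
regularity for the viscous problem, estimates of the variation in space and
time, the limit $\nu\to0$, and maximum and minimum principles. The central
step is a one-sided Lipschitz estimate. This comes from differentiating the
equation and applying an envelope theorem, with $\nu$ small in terms of $\eps$.

The same authors extend this method to nonlocal velocities in \cite{AKPR2},
for $V(s)=1-e^{-s}$, again with one-sided Lipschitz data and along a
subsequence. Masson, Perthame and Santambrogio \cite{MPS} study the related
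limit $k\to\infty$ for the flux $\rho(1-\rho^k)U$. In one dimension their limit
equation corresponds to the present one under $y=\int^xo$, $\rho=q/o$, $U=o$.
They obtain compactness from a $BV$ estimate for a viscous approximation. That
estimate assumes $BV$ data and $U'\le0$, which here means a monotone obstacle.

Uniqueness, and independence of the limit from $V_\eps$, form the main open
problem listed in \cite{AKPR}. Strong space-time convergence of the velocity is
also left open there, and \cite{MPS} points out the same difficulty for the
pressure.

\subsection*{What is new}

Throughout we assume:
\begin{itemize}
\item[(H1)] $o\in C^3(\R)$ has bounded derivatives up to order three, and
$0<m\le o\le M$.
\item[(H2)] $q_0\in L^1(\R)$ and $0\le q_0\le o$.
\item[(H3)] $V_\eps\in C^3([0,\infty);[0,1])$, $V_\eps(0)=0$, and $V_\eps\to1$
in $C^1([\delta,M])$ for every $\delta\in(0,M)$.
\end{itemize}
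The $C^3$ regularity serves only to quote the classical theory for fixed $\eps$.
The hypotheses of \cite{AKPR} imply (H1)--(H3). For (H3), note that monotonicity
and concavity give $0\le V_\eps'(s)\le\frac2s\big(1-V_\eps(s/2)\big)$.
So the following statement contains the main theorem of \cite{AKPR}.

\begin{theorem}\label{thm:main}
Every sequence $\eps_n\to0$ has a subsequence along which, for every $T>0$,
\[
 q_{\eps_n}\to q\ \text{ in }C([0,T];L^1_\loc(\R)),\qquad
 v_{\eps_n}\overset{*}{\rightharpoonup}v\ \text{ in }L^\infty((0,T)\times\R).
\]
The limits satisfy $0\le q\le o$, $0\le v\le1$ and $(o-q)(1-v)=0$ a.e., and
\begin{equation}\label{eq:weak}
 \int_0^\infty\!\!\int_\R\big(q\,\partial_t\varphi+vq\,\partial_x\varphi\big)\,dx\,dt
 =-\int_\R q_0\,\varphi(0,\cdot)\,dx
 \qquad\text{for all }\varphi\in C^1_c([0,\infty)\times\R).
\end{equation}
\end{theorem}

Our main contribution is the proof of this theorem, in
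Section~\ref{sec:main}. The idea is to avoid estimating anything near the
obstacle. The flux is singular only in a thin layer below $o$, and cutting that
layer off changes $q_\eps$ by a uniformly small amount. The truncated function
satisfies a linear transport inequality up to a vanishing error, and this
inequality gives compactness in both time and space. Apart from Kru\v zkov's
theory for fixed $\eps$, which \cite{AKPR} also uses, we need only the theorems
of Helly, Arzel\`a--Ascoli and Banach--Alaoglu. We neither use nor reprove the
one-sided Lipschitz estimates of \cite{AKPR}.

The next two theorems go beyond \cite{AKPR} and are not needed for
Theorem~\ref{thm:main}. Call $(\rho,u)$ a \emph{feasible flow} if
$\rho\in C([0,\infty);L^1_\loc(\R))$, $u$ is measurable, and
\[
 \rho(0)=q_0,\qquad 0\le\rho\le o,\qquad 0\le u\le1,\qquad
 \partial_t\rho+\partial_x(u\rho)=0\ \text{ in }\mathcal D'.
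\]

\begin{theorem}\label{thm:unique}
Let $(q,v)$ be a limit as in Theorem~\ref{thm:main}. For every feasible flow
$(\rho,u)$,
\begin{equation}\label{eq:min}
 \int_{-\infty}^xq(t,y)\,dy\le\int_{-\infty}^x\rho(t,y)\,dy
 \qquad\text{for all }t\ge0,\ x\in\R.
\end{equation}
The pair $(q,v)$ depends only on $o$ and $q_0$, and the convergence in
Theorem~\ref{thm:main} holds for the whole family as $\eps\to0$.
\end{theorem}

Thus the limit is the feasible flow that has carried the most mass past every
point at every time. Some selection principle is necessary. For $o\equiv1$ and
$q_0=\one_{[0,1]}$, the block moving at any speed $c\in[0,1]$, with $v=1$
outside the block, satisfies \eqref{eq:weak} and $(o-q)(1-v)=0$.

A \emph{jam} at time $t$ is a maximal interval of positive length on which
$q(t)=o$ a.e. Put
\[
 b(t,x)=\max\Big\{y\ge x:\ \int_x^y\big(o-q(t)\big)=0\Big\}.
\]
This is the right end of the jam containing $x$, or $x$ itself if there is no
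such jam.

\begin{theorem}\label{thm:velocity}
Suppose also that each $V_\eps$ is concave, as in \cite{AKPR}. Then
$v_\eps\to v$ strongly in $L^1_\loc([0,\infty)\times\R)$, and
\[
 v(t,x)=\frac{o(b(t,x))}{o(x)}\qquad\text{for a.e. }(t,x).
\]
\end{theorem}

This formula was obtained in \cite[Theorem~15]{AKPR} under the additional
assumption that the limit is piecewise smooth, with a single jam bounded by two
piecewise smooth curves.

\paragraph{Sources of the ideas.}
Turning time regularity into spatial compactness of an entropy flux is familiar
from the singular mapping method for discontinuous fluxes \cite{Temple,Towers}.
Section~\ref{sec:unique} uses the cumulative mass, as in traffic theory
\cite{Newell}, and a comparison argument in the style of viscosity solutions
\cite{CL}. Section~\ref{sec:velocity} uses stationary solutions in place of
Kru\v zkov's constants, as in \cite{BJ,AP}.

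\section{The classical theory for fixed $\eps$}

We use the following results of Kru\v zkov \cite{K}. Let $f\in C^3(\R^2)$ be
bounded, with bounded derivatives up to order three. An \emph{entropy solution}
of $\partial_tu+\partial_x(f(x,u))=0$ is a weak solution, bounded on bounded
time intervals, such that for every $\kappa\in\R$,
\begin{equation}\label{eq:entropy}
 \partial_t|u-\kappa|
 +\partial_x\big[\sgn(u-\kappa)\big(f(x,u)-f(x,\kappa)\big)\big]
 \le-\sgn(u-\kappa)\,\partial_xf(x,\kappa)\quad\text{in }\mathcal D'.
\end{equation}
Bounded $C^1$ solutions are entropy solutions.
\begin{itemize}
\item[(K1)] Each bounded datum has a unique entropy solution in
$C([0,\infty);L^1_\loc(\R))$. Ordered data give ordered solutions, and
$\|u(t)-\tilde u(t)\|_1\le\|u(0)-\tilde u(0)\|_1$.
\item[(K2)] Two entropy solutions on $(0,\infty)\times I$, with $I$ an open
interval, satisfy there
\[
 \partial_t|u-\tilde u|
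 +\partial_x\big[\sgn(u-\tilde u)\big(f(x,u)-f(x,\tilde u)\big)\big]\le0 .
\]
\end{itemize}
Fact (K2) is the local inequality given by doubling of variables
\cite[\S3]{K}. We use it only for Theorem~\ref{thm:velocity}.

To apply these facts to \eqref{eq:P}, extend $V_\eps$ to a $C^3$ function on
$\R$, and multiply $f_\eps$ by a smooth compactly supported function of $u$ that
equals $1$ near $[0,M]$. Both $0$ and $o$ are stationary solutions. So (K1) gives
\begin{equation}\label{eq:bounds}
 0\le q_\eps\le o,\qquad \|q_\eps(t)\|_1\le\|q_0\|_1,\qquad
 \|q_\eps(t+s)-q_\eps(t)\|_1\le\|q_\eps(s)-q_0\|_1 .
\end{equation}
The last bound compares $q_\eps$ with its time translate.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $q_n,v_n,f_n$ for $q_{\eps_n},v_{\eps_n},f_{\eps_n}$. A \emph{box} is a
pair $(I,\kappa)$, where $I$ is a bounded open interval and
$0\le\kappa<\inf_Io$. Given a box, put
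\[
 z_n=(\kappa-q_n)^+,\qquad
 g_n=\one_{\{q_n<\kappa\}}\big(f_n(x,\kappa)-f_n(x,q_n)\big).
\]
On $(0,\infty)\times I$ we have $0\le z_n\le M$ and $|g_n|\le M$. The rectangle
$I\times[0,\kappa]$ stays a positive distance below the obstacle, so (H3) gives
\[
 e_n:=2\sup_{I\times[0,\kappa]}|f_n(x,u)-u|+\sup_I|\partial_xf_n(x,\kappa)|
 \longrightarrow0 .
\]
Equation \eqref{eq:P} can be written
$\partial_t(\kappa-q_n)+\partial_x[f_n(x,\kappa)-f_n(x,q_n)]
=\partial_xf_n(x,\kappa)$. Adding it to \eqref{eq:entropy} and dividing by two,
we obtain
\begin{equation}\label{eq:key}
 \partial_tz_n+\partial_xg_n\le e_n,\quad\text{where}\quad |g_n-z_n|\le e_n,
 \qquad\text{on }(0,\infty)\times I .
\end{equation}

\paragraph{Step 1: equicontinuity in time.}
Test \eqref{eq:key} with $\phi\in C_c^\infty(I;[0,1])$ and integrate over
$[0,t]$. This gives
\[
 \int_Iz_n(t)\le\int_I(\kappa-q_0)^++M\int_I(1-\phi)
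 +t\big(M\|\phi'\|_1+e_n|I|\big).
\]
Let $t\to0$ and then $\phi\uparrow\one_I$:
\begin{equation}\label{eq:init}
 \limsup_{t\to0}\,\sup_n\int_I\big(\kappa-q_n(t)\big)^+\le\int_I(\kappa-q_0)^+ .
\end{equation}
Let $\sigma=\sum_i\kappa_i\one_{I_i}$ be a finite sum over boxes with disjoint
intervals. Since $\int q_n(t)\le\int q_0$,
\[
 \|q_n(t)-q_0\|_1\le2\int\big(q_0-q_n(t)\big)^+
 \le2\|q_0-\sigma\|_1+2\sum_i\int_{I_i}\big(\kappa_i-q_n(t)\big)^+ .
\]
By \eqref{eq:init},
$\limsup_{t\to0}\sup_n\|q_n(t)-q_0\|_1\le4\|q_0-\sigma\|_1$.
The right side can be made arbitrarily small: approximate $q_0$ in $L^1$ by
$\psi\in C_c(\R)$ with $0\le\psi\le o$, and let $\sigma$ be a lower Riemann step
function of $(1-\delta)\psi$ with $\delta>0$ small. Hence, by \eqref{eq:bounds},
\begin{equation}\label{eq:omega}
 \omega(h):=\sup\big\{\|q_n(t+s)-q_n(t)\|_1:\ n\ge1,\ t\ge0,\ 0\le s\le h\big\}
 \to0\quad\text{as }h\to0 .
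\end{equation}

\paragraph{Step 2: compactness at a fixed time.}
Fix $t\ge0$, a box and $h>0$, and put $G_n(x)=\frac1h\int_t^{t+h}g_n(s,x)\,ds$.
Averaging \eqref{eq:key} over $[t,t+h]$ gives
\[
 G_n'\le e_n+\frac Mh\ \text{ in }\mathcal D'(I),\qquad
 \|G_n-z_n(t)\|_{L^1(I)}\le e_n|I|+\omega(h).
\]
With $C=\sup_ne_n+M/h$, the functions $G_n(x)-Cx$ are nonincreasing and
uniformly bounded on $I$. By Helly's theorem, $\{G_n\}$ is precompact in
$L^1(I)$. Since $e_n\to0$ and $\omega(h)$ is arbitrarily small, $\{z_n(t)\}$ is
totally bounded in $L^1(I)$. So is the sequence
$\min(q_n(t),\kappa)=\kappa-z_n(t)$.

Now let $L>0$ and $0<\delta<m$. Cut $(-L,L)$ into finitely many intervals $I$ on
which $o$ oscillates by at most $\delta$, and take $\kappa=\inf_Io-\delta$ on
each. Since $q_n\le o$,
\[
 0\le q_n(t)-\min(q_n(t),\kappa)\le2\delta\quad\text{on }I .
\]
Thus $\{q_n(t)\}$ lies within $4L\delta$ of a totally bounded subset of
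$L^1(-L,L)$. As $\delta$ is arbitrary, $\{q_n(t)\}$ is precompact in $L^1(-L,L)$.

\paragraph{Step 3: the limit.}
By Steps 1 and 2, the Arzel\`a--Ascoli theorem and a diagonal argument give a
subsequence with $q_n\to q$ in $C([0,T];L^1_\loc(\R))$ for every $T$. Since
$0\le v_n\le1$, we may also assume $v_n\overset{*}{\rightharpoonup}v$. Then
$v_nq_n\rightharpoonup vq$ in $L^1_\loc$, and \eqref{eq:weak} follows from the
weak form of \eqref{eq:P}. The bounds on $q$ and $v$ are inherited. Finally,
(H3) gives
\[
 0\le(o-q_n)(1-v_n)\le\sup_{0\le s\le M}s\big(1-V_{\eps_n}(s)\big)\to0,
\]
so $(o-q)(1-v)=0$. \qed

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

Let $(\rho,u)$ be a feasible flow. The form $\rho\,dx-u\rho\,dt$ is closed and
bounded. So there is a Lipschitz function $N$ on $[0,\infty)\times\R$ with
\[
 \partial_xN=\rho,\qquad\partial_tN=-u\rho,\qquad N(0,x)=\int_{-\infty}^xq_0 .
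\]
By continuity in time, $\partial_xN(t,\cdot)=\rho(t)$ for every $t$. Since
$\partial_tN\le0\le(\partial_t+\partial_x)N$, we have
$N(0,x-t)\le N(t,x)\le N(0,x)$. Hence
\[
 N(t,x)=\int_{-\infty}^x\rho(t),\qquad 0\le N\le\|q_0\|_1 .
\]
The limit $(q,v)$ is a feasible flow. Denote its function $N$ by $Q$.

\begin{lemma}\label{lem:free}
Let $t_0>0$ and $\theta>0$. Suppose that every neighbourhood of $x_0$ contains a
set of positive measure on which $q(t_0)\le o-\theta$. Then
$Q(t_0-s,x_0-s)=Q(t_0,x_0)$ for all small $s>0$.
\end{lemma}

\begin{proof}
For small $r\in(0,t_0)$ there is a box with $I=(x_0-2r,x_0+2r)$ and
$\kappa>\sup_Io-\theta$. Passing to the limit in \eqref{eq:key} gives
\[
 (\partial_t+\partial_x)(\kappa-q)^+\le0\quad\text{on }(0,\infty)\times I .
\]
Put $J=(x_0-r,x_0+r)$. As $q$ is continuous in time, it follows that for each
$s\in(0,r)$,
\[
 \big(\kappa-q(t_0-s,x-s)\big)^+\ge\big(\kappa-q(t_0,x)\big)^+
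 \quad\text{for a.e. }x\in J .
\]
Let $A=\{x\in J:q(t_0,x)<\kappa\}$. For a.e.\ $(s,x)\in(0,r)\times A$ we thus
have $q<\kappa<o$ at $(t_0-s,x-s)$, and therefore
$(\partial_t+\partial_x)Q=q(1-v)=0$ there. By Fubini's theorem, for a.e.\
$x\in A$,
\[
 Q(t_0-s,x-s)=Q(t_0,x)\quad\text{for all }s\in[0,r].
\]
By hypothesis there are such points $x$ arbitrarily close to $x_0$. The
continuity of $Q$ finishes the proof.
\end{proof}

We now prove \eqref{eq:min}, that is, $Q\le N$. Let $0<\lambda<1$,
$\theta=\lambda m/2$ and
\[
 R(t,x)=(1-\lambda)N(t,x)+\theta\big(|x|+2t\big).
\]
Then
\begin{equation}\label{eq:R}
 \partial_xR\le o-\theta,\qquad R(t-s,x-s)\le R(t,x)-\theta s
 \quad(0\le s\le t).
\end{equation}
Since $Q$ and $N$ are bounded, $Q-R$ attains its maximum over $[0,T]\times\R$ at
some point $(t_0,x_0)$. For every $x>x_0$,
\[
 \int_{x_0}^xq(t_0)=Q(t_0,x)-Q(t_0,x_0)\le R(t_0,x)-R(t_0,x_0)
 \le\int_{x_0}^x(o-\theta).
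\]
If $t_0>0$, Lemma~\ref{lem:free} therefore applies. Together with \eqref{eq:R},
it shows that $Q-R$ is strictly larger at $(t_0-s,x_0-s)$ for small $s>0$, a
contradiction. So $t_0=0$, where $Q=N$. It follows that
$Q-R\le\lambda\|q_0\|_1$ on $[0,T]\times\R$. Letting $\lambda\to0$ gives
$Q\le N$.

Any two limits, even for different families $V_\eps$, are feasible flows.
Applying \eqref{eq:min} in both directions shows that they have the same $Q$,
and hence the same $q$. They also have the same $v$, because $(o-q)(1-v)=0$ gives
\[
 o\,(1-v)=q\,(1-v)=(\partial_t+\partial_x)Q .
\]
Every sequence $\eps_n\to0$ thus has a subsequence converging to this one limit,
so the whole family converges. \qed

\section{Proof of Theorem \ref{thm:velocity}}\label{sec:velocity}

The function $b$ is finite because $q(t)\in L^1$ and $o\ge m$. It is upper
semicontinuous, hence measurable, because $Q$ is continuous. Put
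\[
 \mu(t,x)=\min_{[x,\,b(t,x)]}o .
\]
We bound $ov$ from above by $\mu$, and $ov_\eps$ asymptotically from below by
$\mu$.

\paragraph{Step 1: $ov\le\mu$ a.e.}
For a.e.\ $t>0$, the partial derivative $\partial_tQ(t,x)$ exists and equals
$-qv$ for a.e.\ $x$. Fix such a $t$, and let $x<y$ be two such points in the
same jam. The function
\[
 s\mapsto Q(s,y)-Q(s,x)=\int_x^yq(s)
\]
attains its maximum $\int_x^yo$ at $s=t$, so its derivative vanishes there.
Thus $qv=ov$ is a.e.\ constant on each jam. As $v\le1$, this constant is at most
the minimum of $o$ on the jam, which is at most $\mu$. Outside the jams,
$\mu=o\ge ov$.

\paragraph{Step 2: a lower bound in a box.}
Fix a box $(I,\kappa)$ with $\kappa>0$, and put
$E_I=\{(t,x):[x,b(t,x)]\subset I\}$. We claim that
\begin{equation}\label{eq:lower}
 (\kappa-ov_\eps)^+\,\one_{E_I}\to0\quad\text{in }L^1_\loc([0,\infty)\times\R).
\end{equation}

A nonnegative concave function on $[0,\infty)$ is nondecreasing. Hence
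$\partial_u^2f_\eps=-2V_\eps'+uV_\eps''\le0$ for $0\le u\le o(x)$. If
$0<\delta<\inf_Io-\kappa$ and $\eps$ is small, then on $I$,
\[
 f_\eps(x,o-\delta)=(o-\delta)V_\eps(\delta)>\kappa>0=f_\eps(x,o).
\]
So the largest root $k_\eps(x)\in[0,o(x)]$ of $f_\eps(x,\cdot)=\kappa$ lies in
$(o-\delta,o)$, and $\partial_uf_\eps<0$ at this root by concavity. By the
implicit function theorem, $k_\eps$ is a $C^1$ stationary solution on $I$. As
$\delta$ is arbitrary, $k_\eps\to o$ uniformly on $I$.

Apply (K2) to $q_\eps$ and $k_\eps$, add the equation for $q_\eps-k_\eps$, and
divide by two:
\begin{equation}\label{eq:kato}
 \partial_t(q_\eps-k_\eps)^+\le\partial_xY_\eps,\qquad
 Y_\eps=\one_{\{q_\eps>k_\eps\}}(\kappa-q_\eps v_\eps).
\end{equation}
We have
\[
 (q_\eps-k_\eps)^+\le o-k_\eps,\qquad
 \big|Y_\eps-(\kappa-ov_\eps)^+\big|\le o-k_\eps .
\]
To check the second bound, suppose first that $q_\eps>k_\eps$. Then
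$Y_\eps=(\kappa-q_\eps v_\eps)^+$ and $0\le(o-q_\eps)v_\eps\le o-k_\eps$.
If instead $q_\eps\le k_\eps$, then
$ov_\eps\ge k_\eps V_\eps(o-k_\eps)=\kappa$, and both terms vanish.

Let $Z$ be any weak-$*$ limit point of $(\kappa-ov_\eps)^+$ on
$(0,\infty)\times I$ as $\eps\to0$. By \eqref{eq:kato} and these two bounds,
$\partial_xZ\ge0$. Also $0\le Z\le o(1-v)$, since $\kappa\le o$. So for a.e.\
$t$, the function $Z(t,\cdot)$ is nonnegative and nondecreasing on $I$, and
vanishes a.e.\ on $\{q(t)<o\}$.

If $(t,x)\in E_I$, then by the definition of $b$ the set $\{q(t)<o\}$ meets
$(x,\sup I)$ in positive measure. Hence $Z=0$ a.e.\ on $E_I$. Nonnegative
functions that converge weakly-$*$ to zero converge to zero in $L^1_\loc$, so
\eqref{eq:lower} follows.

\paragraph{Step 3: conclusion.}
Enumerate the boxes $(I_i,\kappa_i)$ with rational endpoints and rational
$\kappa_i>0$. By continuity of $o$, the functions
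$\mu_j=\max_{i\le j}\kappa_i\one_{E_{I_i}}$ increase pointwise to $\mu$.
Moreover,
\[
 (\mu-ov_\eps)^+\le\mu-\mu_j+\sum_{i\le j}(\kappa_i-ov_\eps)^+\,\one_{E_{I_i}} .
\]
Letting $\eps\to0$ and then $j\to\infty$ shows that $(\mu-ov_\eps)^+\to0$ in
$L^1_\loc$. So for every compact $K\subset[0,\infty)\times\R$, Step~1 gives
\[
 \iint_K|ov_\eps-\mu|=2\iint_K(\mu-ov_\eps)^++\iint_K(ov_\eps-\mu)
 \longrightarrow\iint_K(ov-\mu)\le0 .
\]
Thus $v_\eps\to v=\mu/o$ in $L^1_\loc$.

It remains to see that $\mu=o(b)$ a.e. This is clear outside the jams. For a.e.\
$t$ and every jam $[\alpha,\beta]$ at time $t$, the continuous function
$x\mapsto\mu(t,x)=\min_{[x,\beta]}o$ equals $ov$ a.e.\ on the jam. By Step~1 it
is therefore constant there, and its value at $x=\beta$ is $o(\beta)$. \qed

\end{document}
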